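# Single mass scale diagrams: a basis for the ε-expansion at any number of loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer and Kalmykov conjectured that single mass scale diagrams with two-particle massive cuts can be expanded in ε over a basis with $2^J$ constants of weight $J$. We prove that $2^J$ explicit constants of each weight suffice for all such vacuum and on-shell diagrams of series-parallel type, with any number of loops and to all orders in ε. The constants are built from multiple zeta values at cube roots of unity. If one more massive line is allowed in a cut, sixth roots of unity suffice.

*PACS number(s):* 12.38.Bx

## 1. Introduction

Vacuum diagrams and on-shell propagator diagrams with one mass supply many of the constants in QCD and electroweak calculations. Broadhurst [1] reduced the finite parts of the three-loop vacuum diagrams to polylogarithms at sixth roots of unity. Fleischer and Kalmykov [2] proposed a much smaller set of constants for diagrams with two-particle massive cuts. They tabulated it up to weight 5, observed that it has $2^J$ elements of weight $J$, and conjectured that the construction holds at any loop order. Their evidence was numerical, and they left open the case of several different massive cuts. Davydychev and Kalmykov [3] then found that at weight 5 the log-sine integrals of [2] must be supplemented by a new constant.

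Results to all orders in ε are known for diagrams which reduce to certain hypergeometric functions or inverse binomial sums [3, 4]. For this family Kalmykov and Kniehl [5] explained the factors $1/\sqrt3$ of [2]. They obtained harmonic polylogarithms at sixth roots of unity, and matched these to the smaller basis up to weight 5. The three-loop vacuum diagrams are known through weight 6 [6], as is a basis for sixth roots of unity [7]. For massless diagrams Brown [8, 9] proved a theorem covering infinitely many graphs. His method has been applied to individual massive graphs [10], but we know of no such theorem for the conjecture of [2].

Here we prove one for all series-parallel diagrams, that is, all diagrams built by repeatedly forming chains and one-loop bubbles. Masses may be placed on the lines arbitrarily, subject only to the condition on cuts, and divergences are allowed. We show that two-particle cuts need only cube roots of unity, which accounts for the number $2^J$. We also treat any mixture of cuts with up to three particles.

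The spanning set in Section 2 follows directly from theorems of Deligne and Panzer. The new result is the Theorem of Section 3.

## 2. Basis

Put $\lambda=e^{i\pi/3}$. The multiple zeta values (MZVs) of level $N$ are the convergent sums

$$
\sum_{0<n_1<\dots<n_r}\frac{z_1^{n_1}\cdots z_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad z_j^N=1. \tag{1}
$$

Their weight is $|\mathbf k|=k_1+\dots+k_r$ and their depth is $r$. Let $Z^r_J(N)$ be the $\mathbb Q$-span of the products of $(i\pi)^j$ with MZVs of weight $J-j$ and depth at most $r$.

Let $\mathcal A_1$ be the $\mathbb Q$-span of all $Z^r_J(1)$. For $N=3,6$ let $\mathcal A_N$ be the span of all $Z^r_J(N)$ over $\mathbb Q(\lambda)=\mathbb Q(i\sqrt3)$. These spaces are algebras, and weights add in products.

Write $\mathrm{Li}_{\mathbf k}(z)$ for the sum (1) with arguments $(1,\dots,1,z)$. Set $b_\emptyset=1$ and

$$
b_{\mathbf k}=\begin{cases}\mathrm{Re}\,\mathrm{Li}_{\mathbf k}(e^{2\pi i/3}), & |\mathbf k|-r\ \text{even},\\[2pt] \frac1{\sqrt3}\,\mathrm{Im}\,\mathrm{Li}_{\mathbf k}(e^{2\pi i/3}), & |\mathbf k|-r\ \text{odd}.\end{cases}
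$$

The basis of weight $J$ consists of the numbers

$$
\Big(\frac{\pi}{\sqrt3}\Big)^{j}\,b_{\mathbf k},\qquad j+|\mathbf k|=J. \tag{2}
$$

There are $2^{n-1}$ indices $\mathbf k$ of weight $n\ge1$, so (2) has $2^J$ elements. As in [2], "basis" means a spanning set. Linear independence is conjectural and will not be used.

**Proposition.** Every element of $\mathcal A_3$ of weight $J$ equals $u+i\sqrt3\,v$, where $u$ and $v$ are rational combinations of the numbers (2).

*Proof.* By Deligne's theorem [11], in the form given by Glanois [12], $Z^r_J(3)$ is spanned by the numbers $(i\pi)^j\mathrm{Li}_{\mathbf k}(\lambda^2)$ of weight $J$ and depth at most $r$. For $\mathbf k$ of depth $r$, Panzer's parity theorem [13] gives

$$
\mathrm{Li}_{\mathbf k}(\lambda^2)-(-1)^{|\mathbf k|-r}\,\mathrm{Li}_{\mathbf k}(\bar\lambda^2)\in Z^{r-1}_{|\mathbf k|}(3).
$$

So, modulo lower depth, $\mathrm{Li}_{\mathbf k}(\lambda^2)$ equals $b_{\mathbf k}$ or $i\sqrt3\,b_{\mathbf k}$. Since $i\pi=i\sqrt3\,(\pi/\sqrt3)$, induction on $r$ finishes the proof. ∎

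In particular the rational span of (2) is an algebra, as required in [2]. The first elements are

$$
b_1=-\tfrac12\ln3,\qquad b_2=\frac23\,\frac{\mathrm{Cl}_2(\pi/3)}{\sqrt3},\qquad b_{1,1}=\tfrac18\ln^23-\tfrac1{12}\zeta_2 .
$$

They reproduce the first two columns of the table in [2].

At level 6 the space $Z^J_J(6)$ is stable under complex conjugation. Hence the real constants

$$
\mathrm{Re}\,z,\qquad \tfrac1{\sqrt3}\,\mathrm{Im}\,z,\qquad z\in Z^J_J(6), \tag{3}
$$

span a space of dimension at most $\dim Z_J^J(6)$. By Deligne and Goncharov [14] this is at most the coefficient of $t^J$ in $1/(1-3t+t^2)$.

**Table I.** Number of real constants which suffice at weight $J$.

| $J$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| level 3, Eq. (2) | 2 | 4 | 8 | 16 | 32 | 64 |
| level 6, Eq. (3) | 3 | 8 | 21 | 55 | 144 | 377 |

## 3. Diagrams

We work in Euclidean dimension $D=D_0-2\varepsilon$, with $D_0$ even, and use the measure $d^Dk/(\pi^{D/2}\Gamma(1+\varepsilon))$ for each of the $L$ loops. A line $e$ carries $(k^2+m_e^2)^{-\nu_e}$, where $m_e\in\{0,1\}$ and $\nu_e\in\mathbb Z+\mathbb Q\varepsilon$. Propagator diagrams are taken at $p^2=-1-i0$. A diagram is defined by analytic continuation in $D$ and the $\nu_e$, and we assume that it is finite for small $\varepsilon\ne0$.

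The *closed graph* $G$ of a vacuum diagram is the diagram itself. For a propagator diagram, $G$ is obtained by joining the external legs into one more massive line. We assume that $G$ is 2-connected and has a massive line, and that the diagram is not a product of smaller ones. The graph is *series-parallel* if no tetrahedron can be obtained from it by deleting and contracting lines.

A *cut* of $G$ is the set of lines between two complementary connected sets of vertices. Let $\kappa$ be the largest number of massive lines in a cut. For a propagator diagram, $\kappa\le3$ means that a cut carrying the external momentum crosses at most two internal massive lines, and any other cut at most three. This is our precise form of the two-particle condition of [2].

**Theorem.** Let $G$ be series-parallel, and let $c$ be any coefficient of the Laurent expansion of the diagram in ε.

* **(a)** If $\kappa\le2$, then $c\in\mathcal A_1$.
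* **(b)** If $\kappa=3$, then $c\in\mathcal A_3$. Thus $c=u+i\sqrt3\,v$, where $u,v$ are finite rational combinations of the numbers (2).
* **(c)** If $\kappa=4$, then $c\in\mathcal A_6$. Thus the same holds with the numbers (3).

Vacuum diagrams, and propagator diagrams without a purely massless cut, are real. For them $v=0$.

The proof uses the algebra $H[A]$ of hyperlogarithms on a finite set $A\subset\mathbb C$. Appendix A defines it and gives its rules (H0)–(H3). We say that a function of real variables has *type $A$* if it belongs to $H[A]$ on every connected region where the points of $A$ stay distinct.

### 3.1 Integral representation

Choose a massive line $e_0$ of $G$, namely the added line in the on-shell case. By Duffin's theorem [15], $G-e_0$ is built from single lines by series and parallel composition, with the ends of $e_0$ as terminals. Record this construction as a rooted binary tree whose leaves are the lines.

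A leaf carries $\rho=m_e^2$ and $\omega=\nu_e$. A node with children 1 and 2 carries a Feynman parameter $x\in(0,1)$ and the following data:

$$
\begin{array}{llll}
\text{series:}&\rho=x\rho_1+(1-x)\rho_2,&\omega=\omega_1+\omega_2,&h=x^{\omega_1-1}(1-x)^{\omega_2-1};\\[4pt]
\text{parallel:}&\rho=\dfrac{\rho_1}{x}+\dfrac{\rho_2}{1-x},&\omega=\omega_1+\omega_2-\frac D2,&h=x^{\frac D2-\omega_1-1}(1-x)^{\frac D2-\omega_2-1}.
\end{array} \tag{4}
$$

These are the usual Feynman formulas. The product, or the one-loop convolution, of the two functions $\Gamma(\omega_j)(p^2+\rho_j)^{-\omega_j}$ equals $\int_0^1dx\,h\,\Gamma(\omega)(p^2+\rho)^{-\omega}$.

Let $\rho_*,\omega_*$ belong to the root. On shell put $\rho_0=1$ and $\Omega=\omega_*$. For a vacuum diagram the last loop, through $e_0$, gives one more parameter $x_0$, with

$$
h_0=x_0^{\nu_0-1}(1-x_0)^{\frac D2-\nu_0-1},\qquad \rho_0=-\frac{x_0}{1-x_0},\qquad \Omega=\omega_*+\nu_0-\tfrac D2 .
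$$

In both cases the diagram equals

$$
\frac{\Gamma(\Omega)}{\Gamma(1+\varepsilon)^L\prod_e\Gamma(\nu_e)}\;T,\qquad
T=\int\prod_v dx_v\,h_v\;(\rho_*-\rho_0-i0)^{-\Omega}. \tag{5}
$$

Appendix B shows that it is enough to prove the Theorem for absolutely convergent integrals

$$
\int\prod_v dx_v\,g_v(x_v)\;\varphi(\rho_*-\rho_0). \tag{6}
$$

Here $g_v$ is a monomial in $x^{\pm1},(1-x)^{\pm1},\ln x,\ln(1-x)$, and $\varphi(r)$ is a monomial in $r^{\pm1},\ln(r-i0)$. By Fubini's theorem we may integrate (6) in any order. Identities between partial integrals are meant almost everywhere on the range of their variables.

### 3.2 Counting massive lines

Call a node *quadratic* if it is parallel and both children contain a massive line. Call all other nodes *linear*. Removing a node leaves three *branches*: two lower ones, and an upper one which includes $\varphi$ and $x_0$. A branch is linear if all its nodes are.

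**Lemma 1.** If $\kappa\le2$ there is no quadratic node. If $\kappa=3$ there is at most one. If $\kappa=4$, every quadratic node has at least two linear branches.

*Proof.* Define a width $w$ by $w=m_e^2$ at a leaf, $w=\max(w_1,w_2)$ at a series node, and $w=w_1+w_2$ at a parallel node. By induction, a subdiagram can be split into two connected parts, one at each terminal, with $w$ massive lines between them.

The complement in $G$ of the subdiagram at a node is also series-parallel, with the same terminals. Its width $\bar w$ equals 1 at the root. For child 1 it equals $\max(\bar w,w_2)$ below a series node and $\bar w+w_2$ below a parallel node, and similarly for child 2. Combining the two splittings gives a cut of $G$, so $w+\bar w\le\kappa$.

At a quadratic node the three branches therefore have widths $w_1,w_2,\bar w\ge1$, with sum at most $\kappa$. The recursions show that a branch containing another quadratic node has width at least 2. All three claims follow. ∎

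The function $\rho_v$ is constant only for a massless subdiagram ($\rho=0$) or a chain of massive lines ($\rho=1$). In these cases the $x_v$-integral factors off and lies in $\mathcal A_1$. At every other linear node we use $\rho_v$ as the integration variable, and likewise $\rho_0$:

$$
x=\frac{\rho-\rho_2}{\rho_1-\rho_2}\ \ (\text{series}),\qquad x=\frac{\rho_1}{\rho}\ \ (\text{parallel},\ \rho_2=0),\qquad x_0=\frac{\rho_0}{\rho_0-1}. \tag{7}
$$

Now $x$, $1-x$ and the Jacobians are ratios of products of differences among the points $0,1,\rho_v$. The domain of integration is defined by the order of these points on the real line. So the linear nodes and $\varphi$ together contribute a factor of type $\{0,1\}\cup\{\rho_v\}$, and rule (H1) removes the variables one at a time.

If there is no quadratic node, (6) lies in $H[\{0,1\}]=\mathcal A_1$. This proves (a).

In general, a linear branch at a quadratic node integrates to a function of type $\{0,1,\rho\}$, where $\rho$ is the variable by which it is attached. The one exception is a lower branch which is a chain of massive lines. It gives an $\mathcal A_1$-multiple of $\delta(\rho-1)$.

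### 3.3 One quadratic node

With exactly one quadratic node, (6) becomes $\int_0^1dx\,g(x)W(x)$, where

$$
W(x)=\int d\rho_1\,d\rho_2\;\sigma_1(\rho_1)\,\sigma_2(\rho_2)\;\Phi\Big(\frac{\rho_1}{x}+\frac{\rho_2}{1-x}\Big). \tag{8}
$$

Here $\sigma_1,\sigma_2,\Phi$ come from the three branches.

**Lemma 2.** On $0<x<1$ we have $W\in H[\{0,1,\lambda,\bar\lambda,x\}]$.

*Proof.* Put $\beta=1/(1-x)$, $u=\rho_1/x$ and $v=\beta\rho_2$. By (H0) the three factors in (8) have types

$$
\{0,1/x,u\},\qquad\{0,\beta,v\},\qquad\{-u,1-u,v\}.
$$

Integration over $v$ gives a function of type $\{0,\beta,-u,1-u\}$. If $\sigma_2$ is a delta function we set $v=\beta$, with the same result.

The differences of these four points vanish only at $u=0,1,-\beta,1-\beta$. Their clusters at $u=\infty$ are $\{0,\pm1\}$ and $\{0,\pm\beta\}$. By (H2) the function therefore has type $\{0,1,-\beta,1-\beta,u\}$. Integrating over $u$, or setting $u=1/x$, gives

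$$
W\in H[S],\qquad S=\Big\{-\frac1{1-x},\ -\frac{x}{1-x},\ 0,\ 1,\ \frac1x\Big\}.
$$

These points are distinct for $0<x<1$. Up to sign their differences are

$$
1,\quad\frac1x,\quad\frac1{1-x},\quad\frac{x}{1-x},\quad\frac{1-x}{x},\quad\frac1{x(1-x)},\quad\frac{2-x}{1-x},\quad\frac{1-x+x^2}{x(1-x)} .
$$

At $x=1$ each has leading coefficient $\pm1$. So (H2) gives

$$
W=\sum_w r_w(x)\,I(1;w;x). \tag{9}
$$

The rational functions $r_w$ have coefficients in $\mathcal A_1$. Their poles, and the letters of the words $w$, lie in $\{0,1,\lambda,\bar\lambda,2\}$.

It remains to remove the point 2. We compare two orders of integration, as in Brown's reduction [8]. Integrating over $u$ first exchanges $x$ and $1-x$ in the argument above. Hence $W$ can be continued along every path avoiding $\{0,1,\lambda,\bar\lambda,-1\}$. By (H3), the point 2 is neither a letter nor a pole in (9). ∎

By (H1) the integral (6) now lies in $H[\{0,1,\lambda,\bar\lambda\}]$. The Möbius map

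$$
z=\frac{x-\lambda}{x-\bar\lambda}=1-\frac{i\sqrt3}{x-\bar\lambda} \tag{10}
$$

sends $\lambda,\bar\lambda$ to $0,\infty$, and it sends $\infty,0,1$ to the three cube roots of unity. Since $\ln(i\sqrt3)\in\mathcal A_3$, rule (H0) gives $H[\{0,1,\lambda,\bar\lambda\}]\subset\mathcal A_3$. This proves (b).

### 3.4 Several quadratic nodes

Let $\kappa=4$, and suppose there are at least two quadratic nodes. Each of them forms a *block* with its two linear branches. Its third branch contains all the other quadratic nodes, so different blocks are disjoint.

A block is joined to the rest of the tree through one variable $s$. If the third branch is the upper one, $s$ is the $\rho$ of the node. Otherwise $s$ is the $\rho$ of a child, say $\rho_2$. In both cases $s$ belongs to a subdiagram of width 2. By (4), the square root of $\inf s$ is an integer not exceeding this width. So $s$ ranges from $0$, $1$ or $4$ to $\infty$.

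Integrating out the block at fixed $s$ gives

$$
C(s)=\int dz\,d\rho\;g(z)\,\sigma(\rho)\;\tau\big((1-z)(s-\rho/z)\big). \tag{11}
$$

In the first case $z=x$, and we have solved (4) for $\rho_2$. In the second case $z=x/(x-1)$ and $\tau=\Phi$. The functions $g$ and $\tau$ have type $\{0,1,\cdot\,\}$, and $g$ includes the Jacobian. The factor $\sigma$ has the same type or is a delta function. A block with two delta functions is treated at the end of the next proof.

We use the standard variable $y$, defined by

$$
s=2-y-1/y. \tag{12}
$$

As $s$ runs over the real line, $y$ goes from 0 to 1, then along the upper unit semicircle to $-1$, and back to 0. Put $Y_0=\{0,1,-1,\lambda,\bar\lambda\}$.

**Lemma 3.** On each of the intervals $(0,1)$, $(1,4)$, $(4,\infty)$ in the range of $s$, we have $C\in H[Y_0\cup\{y\}]$.

*Proof.* We again integrate in two orders.

*First order.* Integration over $u=\rho/z$ gives type $\{0,\,1/z,\,s,\,s-1/(1-z)\}$. Put $\xi=1/(1-y)$, so that $\xi(1-\xi)=1/s$. As functions of $z$, the differences of these four points have their zeros and poles in

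$$
S'=\{0,\ 1,\ 1/s,\ 1-1/s,\ \xi,\ 1-\xi\}.
$$

The clusters at $z=\infty$ are $\{0,\pm1\}$ and $\{0,\pm s\}$. By (H2) and (H1), $C$ has type $S'$. Up to sign the differences in $S'$ are

$$
1,\quad \xi,\quad 1-\xi,\quad \xi^2,\quad(1-\xi)^2,\quad\xi(1-\xi),\quad\frac{1+y}{1-y},\quad\frac{1-y+y^2}{(1-y)^2},\quad\frac{1+y^2}{(1-y)^2}.
$$

At $y=0$ each has leading coefficient $\pm1$. So on each interval between the points $s=0,1,2,4,\infty$ we have

$$
C=\sum_w r_w(y)\,I(0;w;y), \tag{13}
$$

with coefficients in $\mathcal A_1$, and with letters and poles in $Y_0\cup\{\pm i\}$. The points $y=\pm i$ correspond to $s=2$.

*Second order.* The argument of $\tau$ in (11) is $0$ or $\infty$ at $z=1,\rho/s,0$. It equals 1 at the roots $z_\pm$ of

$$
sz^2-(s+\rho-1)z+\rho=0 .
$$

Apply (H2) at $z=1$ and integrate over $z$. The result has type $\{0,1,\rho/s,z_+,z_-\}$, with $s^{\pm1}$ and $\ln s$ allowed as coefficients.

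If $\sigma$ is a delta function we put $\rho=1$. The five points then collide only for $s=0,1,4$. Otherwise take $t=z_+$ as the next variable, so that

$$
z_-=1-\frac1{s(1-t)},\qquad \rho=s\,t\,z_- .
$$

The map $t\mapsto\rho$ has degree two, with critical values $(1\pm\sqrt s)^2$. Let $\Theta$ be the set of finite $t$ at which

$$
\rho\in\{0,\ 1,\ s,\ (1+\sqrt s)^2,\ (1-\sqrt s)^2,\ \infty\}. \tag{14}
$$

All differences in $\{0,1,\rho/s,z_+,z_-\}$ and in $\{0,1,\rho\}$ have their zeros and poles in $\Theta$. The clusters at $t=0$ contribute only elements of $H[\{0,1,1/s\}]$. By (H2) and (H1), $C$ is therefore a sum of products of functions of types $\Theta$ and $\{0,1,1/s\}$.

The six values (14) are distinct for all complex $s\ne0,\frac14,1,4$. Hence so are the points of $\Theta$. It follows that $C$ is one analytic function on the whole of $(1,4)$. It also follows that each germ of $C$ can be continued along every path avoiding $s=0,\frac14,1,4$. Rule (H3) now removes $\pm i$ from (13), and the resulting formula holds across $s=2$.

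Finally, a block with two delta functions gives, for $s>4$,

$$
C=\frac{g(\xi)+g(1-\xi)}{s^2\,|1-2\xi|}.
$$

Here (H2) at $y=0$ proves the claim directly. ∎

After all blocks have been integrated out, only linear nodes remain. Rename the remaining variables $\rho_1,\dots,\rho_n$. The integrand is a function of type $\{0,1,\rho_1,\dots,\rho_n\}$, multiplied by block functions of single variables. Substitute (12) for each $\rho_j$ and put

$$
Y_n=Y_0\cup\{y_1^{\pm1},\dots,y_n^{\pm1}\}.
$$

We have

$$
\rho_j-\rho_k=-\frac{(y_j-y_k)(y_j-1/y_k)}{y_j},
$$

and $\rho=0,1,4$ correspond to $y=1,\lambda,-1$. Rule (H2) at $y_n=0$ gives the following inclusions, the first by induction on $n$:

$$
H[\{0,1,\rho_1,\dots,\rho_n\}]\subset H[Y_n]\subset H[Y_{n-1}\cup\{y_n\}].
$$

Indeed, apart from $\{0,\pm1\}$, the only clusters are $\{0,1,\rho_1,\dots,\rho_{n-1}\}$ for the first inclusion and $Y_{n-1}$ for the second.

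By Lemma 3 the whole integrand, including the Jacobians, has type $Y_n$. Integrate over $y_n$ piece by piece. Each piece has its ends in $Y_{n-1}$, so (H1) gives a function of type $Y_{n-1}$. After $n$ steps we reach $H[Y_0]\subset\mathcal A_6$. This proves (c) and completes the proof of the Theorem. ∎

Each integration raises the weight by at most one. So if a diagram has $E$ lines and $T$ converges absolutely for all exponents near their values at $\varepsilon=0$, the coefficient of $\varepsilon^k$ in $T$ has weight at most $k+E-1$.

Numerators are covered as well, since they reduce to scalar integrals of the same graph with shifted indices and dimension [16].

## 4. Examples

The integrals **ONS11**, **VL111**, **J011**, $E_3$ and $D_3(0,1,0,1,1,1)$ of [2] have series-parallel closed graphs with $\kappa=3$. So the numbers (2) suffice for them to all orders in ε and for all indices.

Part (b) goes well beyond these cases. In **VL111** or **ONS11**, insert into any line a one-loop self-energy with one massive and one massless line, provided no cut acquires a fourth massive line. Repeat this any number of times. In particular, all the massive lines may carry arbitrary chains and nestings of such self-energies at once. No constant outside the span of (2) ever appears.

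As an explicit case, take the four-dimensional bubble with a massless line and a squared massive line. It equals $\ln(1+k^2)/k^2$. A chain of $n$ such bubbles, with numerator $(k^2)^{n-1}$, gives the $(n+1)$-loop on-shell diagram

$$
R_n=\int\frac{d^4k}{\pi^2}\,\frac{\ln^n(1+k^2)}{k^2\,[(k+p)^2+1]^2}
=\frac12\int_0^\infty\frac{dq}{q}\Big(1-\sqrt{\frac{q}{q+4}}\Big)\ln^n(1+q).
$$

The substitution $q=(1-y)^2/y$ gives

$$
R_n=\int_0^1\frac{dy}{1-y}\,\ln^n\frac{1-y+y^2}{y}.
$$

This has weight $n+1$ and visibly lies in $H[\{0,1,\lambda,\bar\lambda\}]$. For $n=1$ it equals $\zeta_2-2\,\mathrm{Re}\,\mathrm{Li}_2(\lambda)=\frac23\zeta_2$, in agreement with the value of **J011**(1,2,2) in [2].

Part (c) covers vacuum rings made of any number of massive, mixed and massless bubbles and single lines. It also covers the on-shell sunrise with three massive lines, each dressed with self-energies as above.

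Known values indicate that the hypotheses cannot be dropped.

* The tetrahedron with two opposite massive lines has $\kappa=2$, yet its finite part contains $\mathrm{Li}_4(\frac12)$ [1]. Thus counting cuts already fails for the smallest graph which is not series-parallel.
* The vacuum diagram with four parallel massive lines has $\kappa=4$, and its expansion also contains $\mathrm{Li}_4(\frac12)$ [17].
* The on-shell diagram with four parallel massive lines has $\kappa=5$. In two dimensions it is given by an $L$-value of a cusp form of level 15 [18].

That these numbers lie outside the smaller algebras rests on the standard transcendence conjectures.

## 5. Conclusion

For series-parallel single mass scale diagrams, the number $\kappa$ controls the constants at every loop order and every order in ε. Ordinary MZVs and $i\pi$ suffice for $\kappa\le2$, cube roots of unity for $\kappa=3$, and sixth roots of unity for $\kappa=4$.

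The proof accounts for the regularities observed in [2]. The sixth root of unity enters where the effective squared mass $1/(x(1-x))$ of two massive lines equals that of a third line. The singular points $0,1,\infty,\lambda,\bar\lambda$ are then mapped by (10) to $0$, $\infty$ and the cube roots of unity. This gives the count $2^J$, and taking real parts over $\mathbb Q(i\sqrt3)$ gives the factor $1/\sqrt3$.

We have not shown that every number (2) is needed. The lists in [5] suggest that the coefficients fill a smaller space. The classification of graphs containing a tetrahedron also remains open.

## Appendix A. Properties of hyperlogarithms

Let $A\subset\mathbb C$ be a finite set of at least two points, which may depend analytically on parameters. For a word $w=a_1\dots a_n$ in $A$ and for $a,b\in A\cup\{\infty\}$, let

$$
I(a;w;b)=\int_{a<t_1<\dots<t_n<b}\ \prod_j\frac{dt_j}{t_j-a_j}.
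$$

The integral is taken along any path whose interior avoids $A$. A divergence at an endpoint $a$ is regularized by dropping powers of $\ln(t-a)$, or of $\ln t$ at infinity.

Let $H[A]$ be the $\mathbb Q$-algebra generated by these integrals, by $i\pi$, and by $(a-b)^{\pm1}$ for distinct $a,b\in A$. It contains every $\ln(a-b)$ and is stable under analytic continuation. It is standard [14] that $H[\{0,1\}]=\mathcal A_1$. Likewise $H[A]\subset\mathcal A_N$ for $N=3,6$ when $A$ consists of $0$ and $N$-th roots of unity.

Rules (H0)–(H2) below are the usual rules of hyperlogarithmic integration [8, 19, 20].

**(H0)** We have $H[cA+d]\subset H[A][c^{\pm1},\ln c]$. For $a\in A$, the map $t\mapsto1/(t-a)$ applied to $A\cup\{\infty\}$ leaves the algebra unchanged.

Both statements follow by changing the variable of integration.

**(H1)** Let $f\in H[A\cup\{t\}]$ and $a,b\in A\cup\{\infty\}$. There is an element of $H[A]$ which equals $\int_a^bf\,dt$ whenever this integral converges.

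**(H2)** Let the points of $A$ be rational functions of $t$, and let $\Sigma$ contain the finite zeros and poles of their differences. Fix $t_0\in\Sigma\cup\{\infty\}$, with local variable $\delta=t-t_0$ or $\delta=1/t$. For $a\in A$ and $k\in\mathbb Z$, consider the finite limits of $(b-a)/\delta^k$ as $\delta\to0$, for $b\in A$. If there are at least two distinct limits, call their set a *cluster*. Let $H_0$ be the algebra generated by the $H$ of all clusters. Then every $f\in H[A]$ is a finite sum

$$
f=\sum_w r_w(t)\,I(t_0;w;t),\qquad r_w\in H_0\big[(a-b)^{\pm1}\big], \tag{A.1}
$$

over words in $\Sigma$. In particular $f$ lies in the algebra generated by $H_0$ and $H[\Sigma\cup\{t\}]$. If all differences have leading coefficient $\pm1$ at $t_0$, then every cluster is $\{0,\pm1\}$ and $H_0=\mathcal A_1$.

To derive (H2) one uses the differential

$$
dI(a_0;a_1\dots a_n;a_{n+1})=\sum_j I(a_0;\dots\widehat{a_j}\dots;a_{n+1})\;d\ln\frac{a_{j+1}-a_j}{a_{j-1}-a_j},
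$$

in which vanishing or infinite differences are omitted. Induction on $n$ gives (A.1), up to constants of integration. These constants are regularized limits at $\delta=0$. In that limit the sphere degenerates into a tree of spheres, one for each cluster, joined by necks. Split the path at the necks. A piece on one sphere gives iterated integrals of its cluster, and a piece in a neck gives a polynomial in $\ln\delta$ and $i\pi$. So the constants lie in $H_0$.

For (H1), apply (H2) to $A\cup\{t\}$ at $t_0=\infty$. Partial fractions and integration by parts then give a primitive of the same form. Its regularized values at $a$ and $b$ lie in $H[A]$.

**(H3)** Let $f=\sum_wr_w(t)I(t_0;w;t)$, with $r_w\in\mathbb C(t)$. Suppose that $f$ can be continued along every path avoiding a finite set $\Sigma'\ni t_0$. Then all letters which occur, and all finite poles of the $r_w$, lie in $\Sigma'$.

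*Proof.* We use two facts [20, 21]. Hyperlogarithms with distinct words are linearly independent over $\mathbb C(t)$. The integrals $I_\gamma(u)$ of distinct words $u$ along loops $\gamma$ are linearly independent as functions of $\gamma$.

Continuation along a loop $\gamma$ based at $t_0$ turns $f$ into $\sum_uI_\gamma(u)f_u$, where

$$
f_u=\sum_v r_{uv}\,I(t_0;v;t).
$$

By the second fact each $f_u$ is a linear combination of continuations of $f$. So $f_u$ can also be continued along every path avoiding $\Sigma'$.

We show, by descending induction on the length of $u$, that $f_u$ has its letters and poles in $\Sigma'$. Assume this for longer words, and let $b\notin\Sigma'$. Write

$$
f_u=r_u+\sum_{a,v}r_{uav}\,I(t_0;av;t).
$$

By the induction hypothesis, the terms with $a\ne b$ are regular at $b$. The monodromy of $f_u$ around $b$ is therefore $2\pi i\sum_vr_{ubv}I(b;v;t)$. It must vanish, so every $r_{ubv}$ is zero by the first fact. Then $r_u$ is regular at $b$ as well. ∎

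## Appendix B. Reduction to convergent integrals

By (4), $P=(\rho_*-\rho_0)\prod_vx_v(1-x_v)$ is a nonzero polynomial with rational coefficients. Let $f_j$ run over $x_v$, $1-x_v$ and $P-i0$. Then $T$ is a special case of

$$
T(\mathbf e)=\int\prod_vdx_v\prod_jf_j^{e_j}.
$$

This is holomorphic near every point with $e_P\ge0$ and all other exponents greater than $-1$.

The exponents in (5) reach such a point. Take $D=2$ and $\Omega=0$. Give $\omega=\frac12$ to both children of the root in the on-shell case, and put $\omega_*=\nu_0=\frac12$ in the vacuum case. Going down the tree, halve $\omega$ at each series node and halve $1-\omega$ at each parallel node. All these $\omega$ lie in $(0,1)$, as required. Hence the continuation of $T(\mathbf e)$, restricted to the space of $(D,\nu_e)$, defines the diagram.

By Bernstein's theorem for several polynomials [22], which Tkachov [23] applied to Feynman integrals, there is an identity

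$$
B(\mathbf e)\prod_j f_j^{e_j}=\mathcal D\prod_jf_j^{e_j+1}.
$$

Here $B\ne0$ is a polynomial, and $\mathcal D$ is a differential operator with coefficients polynomial in $x$ and $\mathbf e$. The identity is linear in $B$ and $\mathcal D$, so both can be chosen over $\mathbb Q$.

For large $\mathrm{Re}\,e_j$ we can integrate by parts without boundary terms. Iterating gives

$$
T(\mathbf e)=\sum_{\mathbf n}q_{\mathbf n}(\mathbf e)\,T(\mathbf e+\mathbf n),\qquad q_{\mathbf n}\in\mathbb Q(\mathbf e),
$$

a finite sum in which the integers $n_j$ are as large as we wish. The exponents at $\varepsilon=0$ are integers. At that point each $T(\mathbf e+\mathbf n)$ is holomorphic, and its Taylor coefficients are rational combinations of absolutely convergent integrals (6).

Suppose these integrals lie in $\mathcal A_N$. Then near that point $T=F/Q$, where $F$ is holomorphic with Taylor coefficients in $\mathcal A_N$ and $Q\neq0$ is a polynomial over $\mathbb Q$.

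This form survives restriction to a rational hyperplane $\eta=0$ which is not a pole of the function. Indeed, write $Q=\eta^mQ_1$ with $Q_1$ not divisible by $\eta$. The restriction is then the coefficient of $\eta^m$ in $F$, divided by $Q_1|_{\eta=0}$.

Restrict in this way, one hyperplane at a time, to the space of $(D,\nu_e)$. The prefactor in (5) has the same form there. Its expansion involves only the values $\zeta_k$, since Euler's constant cancels because $\Omega-\sum\nu_e-L\varepsilon$ is constant. Finally restrict the product to the line parametrized by ε. All its Laurent coefficients then lie in $\mathcal A_N$.
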